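\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Einv}{E_{\mathrm{inv}}}
\newcommand{\Edic}{E_{\mathrm{dic}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Toric Type Foliations and the Logarithmic Gauss Map]
{Invariant Surfaces for Toric Type Foliations via the Logarithmic Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cano and Molina-Samper proved that a foliation on $(\C^3,0)$ with a combinatorial reduction of singularities and no saddle-nodes has an invariant surface. We give a short proof of their theorem. The surface is obtained, as in their work, by gluing local ones. The two global facts needed for the gluing were deduced from a refinement of the Camacho-Sad theorem and from a study of foliations on projective toric surfaces. We obtain both by applying the maximum principle to the logarithmic Gauss map of the foliation.
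\end{abstract}

\maketitle

\section{Introduction}
Ren\'e Thom asked whether a germ of codimension one holomorphic foliation must have an invariant hypersurface. The purpose of this note is to give an elementary proof of the following partial answer, due to Cano and Molina-Samper \cite{Can-Mol}:

\begin{teo}
\label{teo:main}
Let $\F_0$ be a complex hyperbolic foliation on $(\C^3,0)$. If $\F_0$ is of toric type, then some germ of analytic surface at the origin is invariant for $\F_0$.
\end{teo}

Here ``toric type'' means that $\F_0$ can be desingularized by blowing up closures of strata of a normal crossings divisor, and ``complex hyperbolic'' excludes saddle-nodes. Dicritical components are allowed.

Thom's question was answered positively by Camacho and Sad in dimension two \cite{Cam-S} and, for non-dicritical foliations, by Cano and Cerveau in dimension three \cite{Can-C} and by Cano and Mattei in any dimension \cite{Can-M}. Jouanolou's dicritical examples \cite{Jou} show that some hypothesis is needed in dimension three.

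We keep the plan of \cite{Can-Mol}. After reduction of singularities, one looks for a trace point, which carries a local invariant surface not contained in the divisor. One then continues this surface along the fiber over the origin, as in \cite{Can-C}. In \cite{Can-Mol} each step rests on a substantial theorem. The trace point comes from the refinement of the Camacho-Sad theorem by Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{Ort-R-V}. The continuation across compact dicritical components comes from Molina-Samper's prolongation theorem \cite{Mol}, whose proof uses Newton non-degeneracy, a birational reduction to the projective plane and the Bernstein-Kouchnirenko theorem.

Our contribution is to replace these two theorems by direct arguments of a few lines each. The forms $dx_i/x_i$ remain a basis of the logarithmic one-forms after combinatorial blowing-ups, so the coefficients of the foliation in this basis define a map $\varphi$ to $\mathbb{P}^2$. If there were no trace point, $\varphi$ would be constant along the compact double curves of the divisor, and its value would lie on the three coordinate lines, which is impossible. In a compact dicritical component, the curve along which the surface continues is a connected component of a fiber of $\varphi$. Apart from basic complex analysis and the formulas for a blowing-up, the only result we use is Remmert's Proper Mapping Theorem.

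The map $\varphi$ is the logarithmic Gauss map, considered by Kapranov for hypersurfaces \cite{Kap} and by Fassarella for foliations \cite{Fas}. The latter paper also relates the fibers of degenerate logarithmic polar maps to subtori. The way we handle the fibers of $\varphi$ is an infinitesimal form of the classical argument of Blanchard \cite{Bla}.

Sections \ref{sec:prelim} to \ref{sec:gluing} contain the definitions and the standard tools. In Section \ref{sec:main} we state the two global facts and deduce Theorem \ref{teo:main}. They are proved in Sections \ref{sec:prolongation} and \ref{sec:trace}.

\section{Preliminaries}
\label{sec:prelim}
A \emph{foliation} $\F$ on a complex manifold $M$ of dimension three is locally generated by an integrable holomorphic one-form $\omega$ whose coefficients have no common factor. A curve or a surface is \emph{invariant} if $\omega$ restricts to zero on its smooth part. When it is irreducible, it suffices to check this on a nonempty open subset. A \emph{branch} is an irreducible germ of curve.

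Let $E\subset M$ be a normal crossings divisor. Its non-invariant components are called \emph{dicritical}. We write $\Einv$ and $\Edic$ for the unions of the invariant and of the dicritical components.

A foliation is \emph{complex hyperbolic} if none of its pull-backs to $(\C^2,0)$ is a saddle-node. For such foliations, the points allowed at the end of a reduction of singularities are defined as follows (see \cite[Section 3]{Can-Mol}, and \cite{Can,Can-C} for the general notion). The complex hyperbolic hypothesis enters our proof only through this definition.

\begin{defin}
\label{def:simple}
A point $p\in M$ is \emph{simple} if there are coordinates $(y_1,y_2,y_3)$ centered at $p$, an integer $1\leq\tau\leq3$ and a local generator
$$
\omega=y_1\cdots y_\tau\,\theta,\qquad
\theta=\sum_{j=1}^{\tau}a_j(y_1,\dots,y_\tau)\frac{dy_j}{y_j},
$$
such that $\sum r_ja_j(p)\neq0$ for all nonzero $(r_j)\in\mathbb{Z}_{\geq0}^{\tau}$, the germ of $\Edic$ is contained in $\bigcup_{j>\tau}(y_j=0)$, and one of the following holds near $p$:
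\begin{enumerate}
\item[i)] $\Einv=\bigcup_{1\leq j\leq\tau}(y_j=0)$. Then $p$ is a \emph{corner}.
\item[ii)] $\Einv=\bigcup_{2\leq j\leq\tau}(y_j=0)$. Then $p$ is a \emph{trace point}, and $H_p$ denotes the germ of invariant surface $(y_1=0)$.
\end{enumerate}
\end{defin}

Regular points are included, with $\tau=1$. The next lemma is classical. It shows in particular that $H_p$ does not depend on the coordinates.

\begin{lema}
\label{lema:local}
Let $\Gamma\not\subset\Einv$ be an irreducible germ of invariant curve or surface at a simple point $p$. Then $p$ is a trace point and $\Gamma\subset H_p$.
\end{lema}
\begin{proof}
It suffices to see that $\Gamma\subset(y_1\cdots y_\tau=0)$. Otherwise, take a holomorphic arc $\gamma:(\C,0)\to(\Gamma,p)$ that, for $t\neq0$, lies in the smooth part of $\Gamma$ and outside $(y_1\cdots y_\tau=0)$. Then $\gamma^*\theta=0$. But the residue of $\gamma^*\theta$ at the origin is $\sum_j\ord_0(y_j\circ\gamma)\,a_j(p)\neq0$.
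\end{proof}

Near a simple point, put
$$
\eta=\theta\ \text{ at a corner},\qquad
\eta=y_1\theta=a_1dy_1+y_1\sum_{j=2}^{\tau}a_j\frac{dy_j}{y_j}\ \text{ at a trace point}.
$$
The $a_j$ are units, so $\eta$ has no zeros as a section of the vector bundle $\Omega^1_M(\log E)$. Hence any two of these forms differ by a unit where both are defined. We call them \emph{logarithmic generators} of $\F$. Note that $\omega$ is a holomorphic multiple of $\eta$.

Let $D=(z=0)$ be a component of a normal crossings divisor containing $E$. The \emph{residue} $\Res_D\eta$ is the restriction to $D$ of the coefficient of $dz/z$ in $\eta$. From the expressions above we read:
\begin{enumerate}
\item[(R1)] If $D\not\subset\Einv$, then $\Res_D\eta=0$.
\item[(R2)] If $D\subset\Einv$, then $\Res_D\eta$ is a unit at a corner, and it is $y_1$ times a unit at a trace point.
\end{enumerate}

\section{Toric Type Foliations}
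\label{sec:toric}
Given a normal crossings divisor, a blowing-up is \emph{combinatorial} if its center is the closure of a stratum of the divisor. The divisor is then replaced by its total transform. A foliation $\F_0$ on $(\C^3,0)$ is of \emph{toric type} \cite{Cam-C,Can-Mol} if there are a normal crossings divisor $E^0$ and a finite composition of combinatorial blowing-ups with invariant centers
$$
\sigma:(M,E;\F)\to((\C^3,0),E^0;\F_0),\qquad E=\sigma^{-1}(E^0),
$$
such that every point of the compact set $K=\sigma^{-1}(0)$ is simple.

From now on we fix $\F_0$ as in Theorem \ref{teo:main}, and such a $\sigma$. We assume that \emph{no component of $E^0$ is invariant}, since otherwise the theorem is obvious.

Let $\T$ be the set of trace points in $K\cap\Einv$. By (R2), these are the points of $K$ where the residue along some invariant component vanishes. Therefore $\T$ is compact and
\begin{equation}
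\label{eq:T}
(\T,p)=H_p\cap\Einv\cap K\quad\text{at each trace point }p\in K.
\end{equation}

\subsection{Monomial Charts}
Let $e\in\{0,1,2,3\}$ be the number of components of $E^0$. Choose coordinates with $E^0=\bigcup_{i\leq e}(x_i=0)$, and write $x_i$ also for $x_i\circ\sigma$. If $e\leq2$, then $\sigma$ is the product of a sequence (possibly empty) of point blowing-ups of the $(x_1,x_2)$-plane with the identity of the $x_3$-axis, and so $\dim K\leq1$.

The divisor $B=\sigma^{-1}(x_1x_2x_3=0)$ contains $E$, and $B=E$ when $e=3$. Our blowing-ups are also combinatorial for the divisor $(x_1x_2x_3=0)$. Induction on their number gives two familiar facts (see also \cite{Ful}):
\begin{enumerate}
\item[(M1)] The space $M$ is covered by \emph{monomial charts}, in which $B=(u_1u_2u_3=0)$ and $x_i=\prod_ju_j^{m_{ij}}$, where $(m_{ij})\in\mathrm{GL}_3(\mathbb{Z})$ has nonnegative entries. In particular, $K$ is locally a union of intersections of components of $B$.
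\item[(M2)] The components, double curves and triple points of $B$ correspond to the vertices, edges and faces of a triangulation of a triangle, and the interior edges give compact curves, contained in $K$. (Each blowing-up subdivides an edge or a face.) Thus every component of $B$ contains a triple point, and any two triple points are joined by a chain of compact double curves.
\end{enumerate}

In a monomial chart we have
\begin{equation}
\label{eq:fields}
u_j\frac{\partial}{\partial u_j}=\sum_{i=1}^3m_{ij}\,x_i\frac{\partial}{\partial x_i},\qquad j=1,2,3.
\end{equation}
Since the matrix is constant and invertible, the fields $x_i\partial/\partial x_i$ are holomorphic on $M$ and form a global frame of the bundle $T_M(-\log B)$ of vector fields tangent to $B$. For the same reason, the fields $u_j\partial/\partial u_j$ of any one chart extend to such a global frame.

\subsection{The Logarithmic Gauss Map}
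In the dual frame $dx_i/x_i$, a logarithmic generator is written with holomorphic coefficients as
$$
\eta=A_1\frac{dx_1}{x_1}+A_2\frac{dx_2}{x_2}+A_3\frac{dx_3}{x_3}.
$$

\begin{defin}
The \emph{logarithmic Gauss map} of $\F$ is $\varphi=[A_1:A_2:A_3]$. It is a holomorphic map to $\mathbb{P}^2$, defined outside the common zeros of the $A_i$ and independent of the choice of $\eta$.
\end{defin}

By Equation \eqref{eq:fields}, for each component $D$ of $B$ we have
\begin{equation}
\label{eq:residue}
\Res_D\eta=\sum_{i=1}^3\ord_D(x_i)\,A_i|_D.
\end{equation}
Let $\ell_D\subset\mathbb{P}^2$ be the line $\sum_i\ord_D(x_i)X_i=0$. At a point $q\in D$ where $\varphi$ is defined, $\Res_D\eta$ vanishes if and only if $\varphi(q)\in\ell_D$.

\begin{rem}
\label{rem:constant}
If two components $D,D'$ of $B$ meet, then $\ell_D\neq\ell_{D'}$, because their coefficients are two columns of a matrix $(m_{ij})$. If moreover neither component is in $\Einv$, then by (R1) the only value of $\varphi$ on $D\cap D'$ is the point $\ell_D\cap\ell_{D'}$.
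\end{rem}

\section{Gluing of Local Invariant Surfaces}
\label{sec:gluing}
The following lemma is the argument of Cano and Cerveau \cite{Can-C}, in the form that we need. Its hypothesis plays the role of the completeness condition in \cite{Can-Mol}.

\begin{lema}
\label{lema:gluing}
Suppose that there is a nonempty compact set $C\subset K$ of trace points such that $(C,p)=H_p\cap K$ for all $p\in C$. Then $\F_0$ has an invariant surface.
\end{lema}
\begin{proof}
Cover $C$ by finitely many open sets $U_1,\dots,U_s$ of $M$, each with a representative $S_i=(y_1=0)\subset U_i$ of some $H_p$, such that $S_i\cap K=C\cap U_i$. Add $U_0=M\setminus C$ and $S_0=\emptyset$. The germs of $S_i$ and $S_j$ agree at each $q\in K\cap U_i\cap U_j$: both are empty if $q\notin C$, and both equal $H_q$ if $q\in C$, by Lemma \ref{lema:local}.

Choose open sets $V_i\Subset U_i$ that still cover $K$. The set $R_{ij}$ of points of $\overline{V_i}\cap\overline{V_j}$ where the germs of $S_i$ and $S_j$ differ is compact and disjoint from $K$. Since $\sigma$ is proper, there is a ball $W$ around the origin such that $\sigma^{-1}(W)$ lies in $\bigcup V_i$ and misses every $R_{ij}$. Over $W$, the sets $S_i\cap V_i$ thus glue to a closed invariant surface $S\subset\sigma^{-1}(W)$. It contains $C$, and $S\setminus E$ is dense in it.

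By Remmert's theorem \cite{Rem}, the image of a closed analytic set under a proper holomorphic map is analytic. As $\sigma$ is an isomorphism outside $E$, the set $\sigma(S)$ is a surface through the origin, invariant for $\F_0$.
\end{proof}

\section{Construction of the Invariant Surface}
\label{sec:main}
We now state the two global facts and use them to build a set $C$ as in Lemma \ref{lema:gluing}. Part a) corresponds to what \cite{Can-Mol} takes from \cite{Mol}, and part b) to what it deduces from \cite{Ort-R-V}.

\begin{prop}
\label{prop:key}
The following properties hold:
\begin{enumerate}
\item[a)] Assume that $e=3$. Let $F\subset K$ be a dicritical component of $E$ and let $p\in F\cap\T$. There is a compact irreducible invariant curve $Y\subset F$ through $p$ that is not contained in $\Einv$ and meets no dicritical component other than $F$.
\item[b)] There is a trace point $p_0\in K$. If $e=3$, it can be chosen in $\T$.
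\end{enumerate}
\end{prop}

\begin{rem}
\label{rem:three}
At a point $p$ as in a) we have $\tau=2$. The three coordinate planes of Definition \ref{def:simple} are $H_p$, one invariant component $D$, and $F$. By Equation \eqref{eq:T}, the point $p$ is isolated in the compact set $F\cap\T$, which is therefore finite.
\end{rem}

\begin{proof}[Proof of Theorem \ref{teo:main}]
We define a finite set $\Sigma$ of compact irreducible invariant curves in $K$, none of them contained in $\Einv$. If $e\leq2$, we take all such curves; there are finitely many since $\dim K\leq1$. If $e=3$, we take one curve given by a) for each pair $(F,p)$. With $p_0$ as in b), put
$$
C=\{p_0\}\cup\T\cup\bigcup_{Y\in\Sigma}Y.
$$
This set is compact and nonempty. By Lemma \ref{lema:local} and Equation \eqref{eq:T}, each $p\in C$ is a trace point and $(C,p)\subset H_p\cap K$. In view of Lemma \ref{lema:gluing}, it remains to prove the opposite inclusion. As $\dim(H_p\cap K)\leq1$, it suffices to show that each branch $\Gamma$ of $H_p\cap K$ lies in $C$.

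If $\Gamma\subset\Einv$, then $\Gamma\subset\T$ by Equation \eqref{eq:T}. So assume that $\Gamma\not\subset\Einv$. If $e\leq2$, the irreducible component of $K$ containing $\Gamma$ is an invariant curve, because $\Gamma\subset H_p$. Hence it belongs to $\Sigma$.

If $e=3$, we use that $K\subset E$ and that $H_p\cup E$ has normal crossings. It follows that $\Gamma=H_p\cap F$ for a dicritical component $F$, and that no other component of $E$ contains $\Gamma$. Then $F\subset K$, by (M1). There is a curve $Y\in\Sigma$ with $p\in Y\subset F$. Indeed, if $p\in\T$ this holds by construction. If $p\notin\T$, then $p$ lies on some $Y\in\Sigma$, and the only dicritical component that $Y$ meets is the one containing it. Now $(Y,p)\subset H_p\cap F=\Gamma$, and so $\Gamma=(Y,p)\subset C$.
\end{proof}

\section{Prolongation in Compact Dicritical Components}
\label{sec:prolongation}

\begin{proof}[Proof of Proposition \ref{prop:key} a)]
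By Remark \ref{rem:three}, the components of $E=B$ through $p$ are $F$ and one invariant component $D$. Take a monomial chart containing $p$, with $D=(u_1=0)$ and $F=(u_3=0)$, so that $u_2(p)\neq0$. The fields $\xi_j=u_j\partial/\partial u_j$ extend to a global frame of $T_M(-\log E)$. In particular, they are tangent to $F$.

The form $\eta$ has no zeros, and $\eta(\xi_3)|_F=\Res_F\eta=0$. Hence $\eta(\xi_1)$ and $\eta(\xi_2)$ have no common zero on $F$, and we get a holomorphic map
$$
f=\frac{\eta(\xi_1)}{\eta(\xi_2)}=\frac{\sum_im_{i1}A_i}{\sum_im_{i2}A_i}:F\to\mathbb{P}^1.
$$
On the curve $D\cap F$ the numerator is $\Res_D\eta$, which has a simple zero at $p$ by (R2). The vector $\xi_2(p)$ is nonzero and tangent to this curve, while $\xi_1(p)=0$. Therefore
$$
f(p)=0,\qquad(\xi_1f)(p)=0,\qquad(\xi_2f)(p)=c\neq0.
$$

Let $Y$ be the connected component of $f^{-1}(0)$ through $p$. The functions $\xi_1f$ and $\xi_2f$ are holomorphic near the compact connected analytic set $Y$. By the maximum principle,
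$$
\xi_1f=0\quad\text{and}\quad\xi_2f=c\qquad\text{on all of }Y.
$$
The second equality shows that $Y$ is a smooth curve, hence irreducible. The first one shows that $\xi_1$ is tangent to $Y$. Near $p$ we have $Y\cap D=\{p\}$, so $Y\not\subset\Einv$ and $\xi_1$ is not identically zero on $Y$. Since $f=0$ on $Y$, we have $\eta(\xi_1)=0$, and hence $\omega(\xi_1)=0$, along $Y$. Thus $Y$ is invariant.

Finally, suppose that a point $q\in Y$ lies in a second dicritical component $F'$. The map $f$ is a function of $\varphi$, so it is constant on $F\cap F'$ by Remark \ref{rem:constant}. Since $\xi_2$ is tangent to $F\cap F'$, we get $c=(\xi_2f)(q)=0$, a contradiction.
\end{proof}

\section{Existence of Trace Points}
\label{sec:trace}

\begin{proof}[Proof of Proposition \ref{prop:key} b)]
Suppose that the statement fails. Then $\T=\emptyset$, and either $e=3$ or all the points of $K$ are corners. In both cases $\varphi$ is defined on all of $K$. In the first case, this is because $\eta$ has no zeros in $\Omega^1_M(\log E)=\Omega^1_M(\log B)$. In the second, some residue is nonzero at each point of $K$, and we apply Equation \eqref{eq:residue}.

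The map $\varphi$ is constant on each compact double curve $D\cap D'$ of $B$. If neither component is in $\Einv$, this is Remark \ref{rem:constant}. If, say, $D\subset\Einv$, then $\Res_D\eta$ has no zero on the curve, because $\T=\emptyset$. So $\varphi$ sends the curve into $\mathbb{P}^2\setminus\ell_D\simeq\C^2$, and the maximum principle applies.

By (M2), it follows that $\varphi$ takes the same value $[\lambda_1:\lambda_2:\lambda_3]$ at all the triple points of $B$. For $i=1,2,3$, let $D_i$ be the strict transform of $(x_i=0)$. It contains a triple point, and its line $\ell_{D_i}$ is $(X_i=0)$. Moreover $D_i\not\subset\Einv$, since no component of $E^0$ is invariant. By (R1) we obtain $\lambda_1=\lambda_2=\lambda_3=0$, which is absurd.
\end{proof}

This completes the proof of Proposition \ref{prop:key}, and with it that of Theorem \ref{teo:main}.

\end{document}
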